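\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\oo}{{\mathfrak o}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\ai}{{\mathfrak a}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\mm}{{\mathfrak m}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\vol}{vol}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
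\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Ideal lattices and maximal orders]{Every integral lattice over a number field is an ideal lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11E12, 11H06, 11N36, 11R04, 11R29}

\begin{abstract}
We show that an integral lattice of any rank $n\ge 2$ and any signature is isometric to a fractional ideal of the full ring of integers of a totally real $S_n$-field, equipped with a scaled trace form, and we prove the corresponding statement over every number field. The main step is to show that a positive proportion of the self-adjoint endomorphisms of a given lattice make it a module over a maximal order. The construction of Taussky and Kr\"uskemper gave only an order that need not be maximal.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a number field with ring of integers $\oo$. An \emph{integral lattice} of rank $n$ over $\oo$ is a finitely generated projective $\oo$-module $L$ of rank $n$, together with a non-degenerate symmetric bilinear form $b\colon L\times L\to\oo$. Extensions of $F$ are a basic source of such lattices. If $K/F$ has degree $n$ and $\alpha\in K^\times$, then
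\begin{equation}\label{traceform}
 b_\alpha(x,y)=\Tr_{K/F}(\alpha xy),\qquad x,y\in K,
\end{equation}
is called a \emph{scaled trace form}. We say that $(L,b)$ is an \emph{ideal lattice} over $K$ if it is isometric to $(\ai,b_\alpha)$ for some $\alpha$ and some fractional ideal $\ai$ of the ring of integers $\OO_K$. The surveys of Bayer-Fluckiger~\cite{bayer1,bayer2} describe the theory and its applications. They also allow an involution of $K$ to be applied to $y$ in~\eqref{traceform}. We always take the trivial involution, which is the only one available when $n$ is odd.

Many special lattices over $\Z$ have been obtained from ideals. Examples are various root lattices~\cite{bayermartinet} and the Leech lattice~\cite{craig}, with the help of an involution, and the lattices $\Z^n$~\cite{bov}. For arbitrary lattices there are two classical results. Waterhouse~\cite{waterhouse} and Scharlau~\cite{scharlau} proved that every non-degenerate quadratic \emph{space} over a number field is a scaled trace form. Kr\"uskemper~\cite{krus}, building on work of Taussky~\cite{taussky}, proved that every integral lattice over $\Z$ is a scaled trace form on an ideal of some \emph{order} $\Z[\theta]$.

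The second result gives no control over the index of $\Z[\theta]$ in $\OO_K$, and the ideal it produces need not be an $\OO_K$-module. It therefore leaves the question whether every integral lattice is an ideal lattice. We answer this question for all ranks, all signatures and all base fields.

\begin{theorem}\label{main}
Let $(L,b)$ be an integral lattice of rank $n\ge2$ over $\oo$. Then $(L,b)$ is an ideal lattice over infinitely many pairwise non-isomorphic extensions $K/F$ of degree $n$. These can be chosen so that the normal closure of $K/F$ has Galois group $S_n$ and every archimedean place of $F$ splits completely in $K$.
\end{theorem}

\begin{remark}
For $F=\Q$ the fields $K$ are totally real. Theorem~\ref{main} then says, for instance, that the theta series of any positive definite lattice is the restriction to the diagonal of a Hilbert theta series of weight $\frac12$ attached to a fractional ideal. It also says that if $E$ is a complex elliptic curve without complex multiplication, then $E^n$ with any polarization has real multiplication, compatible with that polarization, by the maximal order of a totally real field of degree $n$.
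\end{remark}

To prove Theorem~\ref{main} we follow Taussky and Kr\"uskemper in taking $K=F[X]$, where $X$ is a self-adjoint endomorphism of $L$. We do not construct $X$ explicitly. We count all the candidates in a large ball and sieve out those which fail at some prime.

Let $W$ be the $\oo$-module of self-adjoint endomorphisms of $L$. As an abelian group it is free of rank
$$
 N=[F:\Q]\cdot\frac{n(n+1)}2 .
$$
Write $f_X$ for the characteristic polynomial of $X$, and use a subscript $\p$ for completion at a prime $\p$ of $F$. We call $X\in W_\p$ \emph{good} if $f_X$ is separable and $L_\p$ is stable under the maximal order of the algebra $F_\p[X]$. Let $\mu_\p$ be the Haar probability measure on $W_\p$, and normalize the volume on $W_\R=W\otimes_\Z\R$ so that $W$ has covolume $1$.

\begin{theorem}\label{sieve}
Let $(L,b)$ be an integral lattice of rank $n\ge2$ over $\oo$. Let $\Omega\subset W_\R$ be a closed ball of positive radius whose elements have separable characteristic polynomial at every archimedean place. Let $S$ be a finite set of primes of $F$ containing every $\p$ for which $\p\mid2$, or $\Nm\p<n$, or $L_\p$ is not unimodular. Choose sets $U_\p\subset W_\p$ as follows:
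\begin{enumerate}
\item for $\p\in S$, $U_\p$ is any non-empty compact open set of good elements;
\item for $\p\notin S$, $U_\p$ is the set of all $X$ such that $f_X$ is separable and $\oo_\p[X]$ is the maximal order of $F_\p[X]$.
\end{enumerate}
Then $c=\vol(\Omega)\prod_\p\mu_\p(U_\p)$ is positive, and as $H\to\infty$,
$$
 \#\{X\in W\cap H\Omega : X\in U_\p\text{ for all }\p\}=(c+o(1))H^N .
$$
\end{theorem}

\begin{remark}
The difficulty in Theorem~\ref{sieve} comes from large primes whose square divides $\disc f_X$. This discriminant is a polynomial of degree $n(n-1)$ in the entries of $X$, and the general sieve for such polynomials depends on the $abc$ conjecture~\cite{poonen}. Over $\Q$, Bhargava, Shankar and Wang~\cite{bsw} showed that few monic \emph{polynomials} have discriminant divisible by the square of a large prime. This is not enough here. The number of $X$ with a given characteristic polynomial is governed by the $2$-torsion subgroup $\Cl(K)[2]$ of the class group, and the known bounds for an individual $K$ are far too weak. An estimate of the same nature is the tail estimate assumed in the work of Ho--Shankar--Varma~\cite{hsv} and Siad~\cite{siad}; for the cubic case see Bhargava--Hanke--Shankar~\cite{bhs}.

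We get around this by means of Hecke's theorem that the ideal class of the different is a square. If $\oo[x]/(f)$ is not maximal at $\p$, Hecke's theorem supplies $\#\Cl(K)[2]$ \emph{other} lattices, which are unimodular and on which a root of $f$ has an eigenspace of dimension at least $2$ modulo $\p$. This is a condition of codimension $2$, so it can be handled by the sieve of Ekedahl~\cite{ekedahl}.

The strategy of exchanging a condition modulo $\p^2$ for a condition of codimension $2$ modulo $\p$ is due to Bhargava~\cite{bhargava}. The correspondence between ideal classes and pairs of symmetric matrices is found in Taussky~\cite{taussky} and, in much greater generality, in Wood~\cite{wood}. Our treatment of lattices with very short vectors is an elementary version of the cusp estimates of Bhargava--Gross~\cite{bg} and Siad~\cite{siad}.
\end{remark}

Some refinements of Theorem~\ref{main}, and a limitation of the method, are recorded at the end of Subsection~\ref{s:proofmain}.

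\section{Ideal lattices}

Here we deduce Theorem~\ref{main} from Theorem~\ref{sieve}. The lemmas of this section do not depend on Theorem~\ref{sieve}.

\subsection{Notations}

We fix an integral lattice $(L,b)$ of rank $n\ge2$ over $\oo$ and put $V=L\otimes_\oo F$. An endomorphism $X$ is self-adjoint if $b(Xv,w)=b(v,Xw)$ for all $v,w$. For a prime $\p$ of $F$ we write $\varpi$ for a uniformizer of $\oo_\p$ and $k_\p$ for the residue field. The completion $W_\p$ is the module of all self-adjoint endomorphisms of $L_\p$. The maximal order of an \'etale $F_\p$-algebra $E$ is denoted by $\OO_E$.

For a monic irreducible $f\in\oo[x]$ of degree $n$ we put $K_f=F[x]/(f)$, and we let $\theta\in K_f$ be the class of $x$.

\subsection{Self-adjoint operators}

The following dictionary is essentially Taussky's.

\begin{lemma}\label{dictionary}
Let $X\in W$, and suppose that $f=f_X$ is irreducible over $F$. Then there are $\alpha\in K_f^\times$ and an isometry $(V,b)\to(K_f,b_\alpha)$ which carries $X$ to multiplication by $\theta$. If $X$ is good at every prime, the image of $L$ is a fractional ideal of $\OO_{K_f}$.
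\end{lemma}

\begin{proof}
Letting $\theta$ act as $X$ makes $V$ a one-dimensional vector space over $K_f$. Let $v$ be a generator. The $F$-linear form $z\mapsto b(zv,v)$ on $K_f$ equals $z\mapsto\Tr_{K_f/F}(\alpha z)$ for some $\alpha$. Every element of $K_f$ acts self-adjointly, so $b(xv,yv)=b(xyv,v)=b_\alpha(x,y)$. In particular $\alpha\ne0$. The last assertion holds because stability under $\OO_{K_f}$ can be checked locally.
\end{proof}

We next show that there is no obstruction at any single prime.

\begin{lemma}\label{localexist}
For every prime $\p$, the module $W_\p$ contains a good element.
\end{lemma}

\begin{proof}
The lattice $L_\p$ is an orthogonal sum of lattices of rank $1$ or $2$, and summands of rank $2$ are needed only if $\p\mid2$; see \cite[\S\S91--92]{omeara}. Suppose that each summand has a good operator $X_i$. Choose $c_i\in\oo_\p$ so that the characteristic polynomials of the $X_i+c_i$ are pairwise coprime. Then $\bigoplus(X_i+c_i)$ generates the algebra $\prod F_\p[X_i]$, and so it is good. Rank $1$ is trivial. We may therefore assume that $L_\p$ has rank $2$ and that $\p\mid 2$.

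In this case $W_\p$ is a saturated submodule of rank $3$ of $\End(L_\p)\cong M_2(\oo_\p)$, so its image in $M_2(k_\p)$ has dimension $3$. If some $X\in W_\p$ has unit trace, then $\disc f_X$ is a unit and $\oo_\p[X]$ is maximal. Otherwise the image of $W_\p$ is the whole space of matrices of trace zero. We can then choose $X,Y\in W_\p$ with
$$
 X\equiv\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
 Y\equiv\begin{pmatrix}0&0\\1&0\end{pmatrix}\pmod{\p}.
$$
We have $\det X\in\p$ and $\det(X+\varpi Y)\equiv\det X-\varpi\pmod{\p^2}$. Hence at least one of $X$ and $X+\varpi Y$ has an Eisenstein characteristic polynomial, and that one generates a maximal order.
\end{proof}

\begin{lemma}\label{unramified}
Suppose that $\p\nmid2$ and that $L_\p$ is unimodular. Let $E$ be an unramified \'etale $F_\p$-algebra of degree $n$. Then there is a good $X\in W_\p$ with $F_\p[X]\cong E$.
\end{lemma}

\begin{proof}
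For $\alpha\in\OO_E^\times$ the lattice $(\OO_E,b_\alpha)$ is unimodular, and its determinant is $\Nm_{E/F_\p}(\alpha)$ times that of $(\OO_E,b_1)$. The norm maps $\OO_E^\times$ onto $\oo_\p^\times$. Unimodular lattices at an odd prime are classified by rank and determinant \cite[\S92]{omeara}. So $L_\p\cong(\OO_E,b_\alpha)$ for a suitable $\alpha$. Take for $X$ multiplication by an element of $\OO_E$ which generates $E$.
\end{proof}

\begin{lemma}\label{open}
Let $X_0\in W_\p$ be good. Then every $X\in W_\p$ sufficiently close to $X_0$ is good and satisfies $F_\p[X]\cong F_\p[X_0]$.
\end{lemma}

\begin{proof}
Put $E=F_\p[X_0]$, and consider the map
$$
 \GL(L_\p)\times E\to\End(V_\p),\qquad(\gamma,Y)\mapsto\gamma Y\gamma^{-1}.
$$
Its derivative at $(1,X_0)$ is $(Z,Y)\mapsto[Z,X_0]+Y$, which is surjective because $X_0$ has distinct eigenvalues. By the implicit function theorem, any $X$ near $X_0$ equals $\gamma Y\gamma^{-1}$ with $\gamma\in\GL(L_\p)$ and with $Y\in E$ so near to $X_0$ that it generates $E$. The maximal order of $F_\p[X]=\gamma E\gamma^{-1}$ is $\gamma\OO_E\gamma^{-1}$, and this preserves $L_\p$.
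\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{s:proofmain}

Let $K_1,\dots,K_m$ be any finite list of extensions of $F$ of degree $n$. It suffices to find a field $K$ with the required properties which is isomorphic to none of them.

Let $S_0$ be the set of $\p$ for which $\p\mid2$, or $\Nm\p<n$, or $L_\p$ is not unimodular. Choose distinct primes $\p_1,\p_2,\p_3\notin S_0$ such that $\p_1$ splits completely in every $K_i$. Put $S=S_0\cup\{\p_1,\p_2,\p_3\}$. For $i=1,2,3$, let $E_i$ be the unramified \'etale $F_{\p_i}$-algebra whose factors have degrees
$$
 (n),\qquad(n-1,1),\qquad(2,1,\dots,1)
$$
respectively. By Lemmas~\ref{localexist}, \ref{unramified} and~\ref{open}, each $\p\in S$ has a non-empty compact open set $U_\p$ of good elements, and we can arrange that $F_{\p_i}[X]\cong E_i$ for all $X\in U_{\p_i}$.

At each archimedean place $v$, choose an orthogonal basis of $V_v$ and an operator which is diagonal in that basis with distinct eigenvalues. Let $\Omega$ be a closed ball around the resulting point of $W_\R$, so small that each of its elements has $n$ distinct eigenvalues in $F_v$ for every $v$.

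By Theorem~\ref{sieve}, for large $H$ there is an $X\in W\cap H\Omega$ which lies in every $U_\p$. The condition at $\p_1$ shows that $f_X$ is irreducible and that $K=F[X]$ is not isomorphic to any $K_i$. The Galois group of $f_X$ is transitive, and the conditions at $\p_2$ and $\p_3$ show that it contains an $(n-1)$-cycle and a transposition. So it is $S_n$. The archimedean places split completely by the choice of $\Omega$. Finally $X$ is good at every prime, so $(L,b)$ is an ideal lattice over $K$ by Lemma~\ref{dictionary}. \qed

\begin{remark}
The same proof gives a local--global statement. Suppose that for finitely many $\p$ we are given an \'etale algebra $E_\p$ such that $L_\p$ is a scaled trace form on a fractional ideal of $\OO_{E_\p}$. Then we may require $K\otimes_FF_\p\cong E_\p$ for those $\p$. The archimedean places can be prescribed in the same way. For $F=\Q$, a lattice of signature $(r,s)$ is an ideal lattice over some field with exactly $r_2$ complex places if and only if $r_2\le\min(r,s)$. The condition is necessary because each complex place contributes a hyperbolic plane.
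\end{remark}

\begin{remark}
Our argument does not control the ideal class of $\ai$. In particular, it does not show that one can take $\ai=\OO_K$.
\end{remark}

\section{Counting self-adjoint operators}

This section contains the proof of Theorem~\ref{sieve}.

\subsection{Notations and preliminaries}\label{s:prelim}

We keep the data of Theorem~\ref{sieve} and put $d=[F:\Q]$. Implied constants may depend on these data and on $\epsilon$, and $H$ is always taken sufficiently large. A prime of $F$ is called \emph{large} if its residue characteristic exceeds $H^{1/2}$.

For $a\in F$ we put $|a|=\max_\tau|\tau(a)|$, where $\tau$ runs over the embeddings $F\to\C$. A non-zero $a\in\oo$ has $|a|\ge1$. For $T>0$, the number of $a\in\oo$ with $|a|\le T$ is $\asymp\max(1,T)^d$.

An operator on an $n$-dimensional vector space is \emph{cyclic} if it has a cyclic vector, or equivalently if its minimal polynomial has degree $n$. This property is unaffected by extension of scalars. Over an algebraically closed field, $X$ fails to be cyclic exactly when $X-t$ has rank at most $n-2$ for some scalar $t$. Symmetric matrices of rank at most $n-2$ form a subvariety of codimension $3$. Thus, for a non-degenerate symmetric form over a field of characteristic different from $2$,
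\begin{equation}\label{codim}
 \text{the non-cyclic self-adjoint operators have codimension at least $2$.}
\end{equation}
They are cut out by equations whose number and degrees depend only on $n$. By using an orthogonal basis one also sees that $\disc f_X$ is a non-zero polynomial on the space of self-adjoint operators.

Finally we recall Dedekind's criterion. For monic $f\in\oo_\p[x]$, the ring $\oo_\p[x]/(f)$ is the maximal order of an \'etale algebra if and only if it is regular. This happens if and only if $f\notin\mm^2$ for each of the maximal ideals $\mm=(\varpi,h)$, where $h$ lifts an irreducible factor of $f$ modulo $\p$. In particular, for $\p\notin S$ the set $U_\p$ is a union of residue classes modulo $\p^2$.

\subsection{Two sieve lemmas}

The first lemma bounds the local densities.

\begin{lemma}\label{density}
For $\p\notin S$ we have $\mu_\p(U_\p)>0$ and $1-\mu_\p(U_\p)\ll(\Nm\p)^{-2}$.
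\end{lemma}

\begin{proof}
Put $q=\Nm\p$. The lattice $L_\p$ has an orthogonal basis and $q\ge n$. So there is a diagonal element of $W_\p$ whose eigenvalues are distinct modulo $\p$. It lies in $U_\p$, which proves the first claim.

As $L_\p$ is unimodular, $W/\p W$ is the space of all self-adjoint operators on $L/\p L$. By~\eqref{codim}, the non-cyclic elements make up a proportion $O(q^{-2})$ of this space. The elements with discriminant zero make up a proportion $O(q^{-1})$, and every lift of any other element lies in $U_\p$. It is therefore enough to show that if $X$ is cyclic modulo $\p$, then $X+\varpi Y\notin U_\p$ for at most a proportion $n/q$ of all $Y\in W/\p W$.

We have
$$
 f_{X+\varpi Y}(x)\equiv f_X(x)-\varpi\tr\big(\adj(x-X)\,Y\big)\pmod{\p^2}.
$$
The coefficients of $\adj(x-X)$ are monic polynomials in $X$ of degrees $0,1,\dots,n-1$. Since $X$ is cyclic modulo $\p$, they are linearly independent in $W/\p W$. The pairing $\tr(YY')$ is non-degenerate on $W/\p W$ because $q$ is odd. It follows that $f_{X+\varpi Y}$ is equidistributed among the monic polynomials modulo $\p^2$ which reduce to $f_X$ modulo $\p$.

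Let $\mm=(\varpi,h)$ be as in Dedekind's criterion. If two of these polynomials lie in $\mm^2$ and differ by $\varpi h_1$, then $h$ divides $h_1$ modulo $\p$. So at most a proportion $1/q$ of them lie in $\mm^2$. There are at most $n$ choices of $\mm$, and the lemma follows.
\end{proof}

The second lemma is a case of Ekedahl's sieve \cite{ekedahl,poonen,bhargava}. We include a proof because we need uniformity in the matrix $A$. We write $\Sym_n(\oo)$ for the symmetric $n\times n$ matrices over $\oo$.

\begin{lemma}\label{ekedahl}
Fix $C\ge1$. Let $A\in\Sym_n(\oo)$ satisfy $|A_{ij}|\le H^3$ and $0<|\det A|\le C$. Let $1\le T\le H^{1/2}$, and let $T\le T_{ij}\le H^3$ for $i\le j$. Then the number of $B\in\Sym_n(\oo)$ with $|B_{ij}|\le T_{ij}$, such that $A^{-1}B$ is non-cyclic modulo some large prime, is
$$
 \ll_C T^{-1}\prod_{i\le j}T_{ij}^{\,d}.
$$
\end{lemma}

\begin{proof}
Identify $\Sym_n(\oo)$ with $\Z^N$ by means of a fixed $\Z$-basis of $\oo$. Choose $v\in\{0,1\}^n$ with ${}^tvAv\ne0$. Put $Y=\adj(A)B$ and
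$$
 G_1=\Nm_{F/\Q}\disc f_Y,\qquad G_2=\Nm_{F/\Q}\det(v,Yv,\dots,Y^{n-1}v).
$$
These are homogeneous polynomials on $\Z^N$ of bounded positive degree, with integer coefficients of size $H^{O(1)}$. A rational prime $p>H^{1/2}$ is unramified in $F$ and prime to $2\det A$. Over $\overline{\mathbb F}_p$, the polynomial $G_1$ is then a product of $d$ non-zero polynomials, so $G_1\not\equiv0\pmod p$. If $A^{-1}B$ is non-cyclic modulo a prime above $p$, then $p$ divides both $G_1(B)$ and $G_2(B)$.

We claim that $G_1$ and $G_2$ are coprime over $\C$. Each of them is a product over the embeddings $\tau\colon F\to\C$ of polynomials in disjoint sets of variables. A common factor would therefore give, for some $\tau$, an irreducible component $\mathcal C$ of the hypersurface $\disc f_Y=0$ in the space of $\tau(A)$-self-adjoint operators, such that $v$ is not a cyclic vector for any $Y\in\mathcal C$. The connected group $\SO(\tau(A))$ preserves $\mathcal C$ under conjugation. The orbit of $v$ under $\C^\times\cdot\SO(\tau(A))$ is dense in $\C^n$, since $v$ is not isotropic. Hence no $Y\in\mathcal C$ has any cyclic vector. This contradicts~\eqref{codim} and proves the claim.

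The region $|B_{ij}|\le T_{ij}$ is covered by $O(T^{-N}\prod T_{ij}^{\,d})$ cubes of side $T$. It suffices to show that each of them contains $O(T^{N-1})$ integer points at which $G_1$ and $G_2$ have a common prime factor $p>H^{1/2}$.

Choose a bounded vector $w\in\Z^N$ with last coordinate $1$ and $G_1(w)\neq0$. Write the points of $\Z^N$ as $(y,0)+tw$, with $y\in\Z^{N-1}$ and $t\in\Z$. In these coordinates our cube lies in a cube of side $O(T)$, and $G_1$ has the constant $G_1(w)$ as its leading coefficient in $t$. Let $P(y)$ be the resultant of $G_1$ and $G_2$ with respect to $t$. It is a non-zero polynomial of bounded degree, it belongs to the ideal $(G_1,G_2)$, and its values on the cube have size $H^{O(1)}$. A non-zero integer of that size has $O(1)$ prime factors $p>H^{1/2}$. We distinguish three kinds of points.
\begin{enumerate}
\item There are $O(T^{N-1})$ points with $P(y)=0$.
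\item Suppose that $P(y)\ne0$ and $p\nmid G_1(w)$. Since $p\mid P(y)$, each $y$ allows $O(1)$ primes $p$. For each of them, $G_1\equiv0\pmod p$ has $O(1)$ solutions $t$ in the relevant interval, because $p>T$. This gives $O(T^{N-1})$ points.
\item There are $O(1)$ primes $p>H^{1/2}$ dividing $G_1(w)$. For each of them $G_1$ is non-zero modulo $p$ and $p>T$, so $G_1$ has $O(T^{N-1})$ zeros modulo $p$ in the cube.
\end{enumerate}
This proves the lemma.
\end{proof}

\subsection{Operators with a given characteristic polynomial}

We now bound the multiplicity with which a polynomial occurs.

\begin{proposition}\label{fibre}
Let $f\in\oo[x]$ be monic and irreducible of degree $n$. The number of $X\in W\cap H\Omega$ with $f_X=f$, which are good at every $\p\in S$ and cyclic modulo every $\p\notin S$, is
$$
 \ll H^\epsilon\,\#\Cl(K_f)[2].
$$
\end{proposition}

\begin{proof}
We may assume that there is such an $X$, so that $|\disc f|\le H^{O(1)}$. Put $K=K_f$. Let $R\subset\OO_K$ be the order with $R_\p=\OO_{K,\p}$ for $\p\in S$ and $R_\p=\oo_\p[\theta]$ for $\p\notin S$. Let $R^\vee$ be its dual with respect to $\Tr_{K/F}$.

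Lemma~\ref{dictionary} attaches to each $X$ a pair $(I,\alpha)$, where $I\subset K$ is the image of $L$. The $R$-module $I$ is locally principal. For $\p\in S$ this holds because $X$ is good, and for $\p\notin S$ it follows from Nakayama's lemma. So $I$ is an invertible $R$-ideal, and its dual for $b_\alpha$ is $\alpha^{-1}I^{-1}R^\vee$. Let $r$ be the index of $L$ in its dual. Then $I\subset\alpha^{-1}I^{-1}R^\vee\subset r^{-1}I$, whence
$$
 rR^\vee\subset\alpha I^2\subset R^\vee .
$$
This leaves $O(1)$ possibilities for $\alpha I^2$.

Call $(I,\alpha)$ and $(\kappa I,\kappa^{-2}\alpha)$ equivalent, for $\kappa\in K^\times$. Once $\alpha I^2$ is fixed, the class of $I$ lies in a single coset of $\Pic(R)[2]$. Once $I$ is also fixed, $\alpha$ is determined up to $R^\times$, and $R^\times/(R^\times)^2$ has bounded order. So our pairs fall into $O(\#\Pic(R)[2])$ equivalence classes.

The kernel of $\Pic(R)\to\Cl(K)$ is a finite quotient of $\prod_\p\OO_{K,\p}^\times$, where $\p$ runs over the primes outside $S$ which divide $\disc f$. These primes are odd, so the squares have index at most $2^n$ in each factor. If there are $\omega$ such primes, we obtain
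$$
 \#\Pic(R)[2]\le2^{n\omega}\,\#\Cl(K)[2]\ll H^\epsilon\,\#\Cl(K)[2].
$$

It remains to see that each equivalence class comes from $O(1)$ operators. If $X$ and $X'$ give equivalent pairs, then $X'=\gamma X\gamma^{-1}$ for an isometry $\gamma$ of $L$. Fix an embedding $\tau\colon F\to\C$. Each element of $\Omega$ has distinct eigenvalues on $V\otimes_\tau\C$. It therefore has an eigenbasis which is orthonormal for $b$, unique up to order and signs. The elements of $\Omega$ equipped with such a basis form a finite covering space of $\Omega$, so all these bases lie in a fixed compact set of bases. Now $\gamma$ carries such a basis for $X/H$ to one for $X'/H$. Hence $\gamma$ lies in a bounded subset of $\End_\oo(L)\otimes_\Z\R$ which does not depend on $H$ or $f$, and there are $O(1)$ choices for it.
\end{proof}

\subsection{Square roots of the different and resulting bounds}

We will use the following classical result.

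\begin{theorem}[Hecke]\label{hecke}
Let $K/F$ be an extension of number fields. Then the class of the different $\dd_{K/F}$ is a square in $\Cl(K)$.
\end{theorem}

\begin{proof}
For $F=\Q$ this is \cite[Theorem 176]{hecke}. The general case follows from $\dd_{K/\Q}=\dd_{K/F}\,\dd_{F/\Q}$.
\end{proof}

Fix $C_0\ge1$ such that all eigenvalues of elements of $\Omega$ have absolute value at most $C_0$. Let $\mathcal F(H)$ be the set of monic irreducible $f\in\oo[x]$ of degree $n$ such that
\begin{enumerate}
\item $|\sigma(\theta)|\le C_0H$ for every embedding $\sigma\colon K_f\to\C$;
\item $\oo_\p[\theta]$ is not the maximal order for some large prime $\p$.
\end{enumerate}
Put $\delta=1/(4d)$. The central estimate of the paper is the following.

\begin{proposition}\label{key}
We have
$$
 \sum_{f\in\mathcal F(H)}\#\Cl(K_f)[2]\ll H^{N-\delta}(\log H)^n .
$$
\end{proposition}

Let $\mathcal T$ be the set of pairs $(f,[\ai])$, where $f\in\mathcal F(H)$ and $[\ai]\in\Cl(K_f)$ is a square root of the class of $\dd_{K_f/F}^{-1}$. By Theorem~\ref{hecke}, the sum in Proposition~\ref{key} equals $\#\mathcal T$.

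For each element of $\mathcal T$ we make the following choices once and for all. Write $K=K_f$. Choose an ideal $\ai$ in the given class and an element $\alpha\in K^\times$ with $\alpha\ai^2\dd_{K/F}=\OO_K$. Then $b_\alpha$ takes values in $\oo$ on $\ai$. Define a norm on $K\otimes_\Q\R$ by
$$
 \|x\|=\max_{\sigma\colon K\to\C}|\sigma(\alpha)|^{1/2}\,|\sigma(x)| .
$$
For $x,y\in K$ and $a\in F$ it satisfies
\begin{equation}\label{normprops}
 |b_\alpha(x,y)|\le n\|x\|\|y\|,\qquad\|\theta x\|\le C_0H\|x\|,\qquad\|ax\|\le|a|\,\|x\| .
\end{equation}
Choose $e_1,\dots,e_n\in\ai$ successively, with $e_i$ of least norm outside the $F$-span of $e_1,\dots,e_{i-1}$. Let $V_i$ be the $F$-span of $e_1,\dots,e_i$. Put
$$
 \lambda_i=\|e_i\|\quad(1\le i\le n),\qquad g_j=H\lambda_j\lambda_{n-j}\quad(1\le j\le n-1),
$$
so that $\lambda_1\le\dots\le\lambda_n$ and $g_j=g_{n-j}$. Finally define $A,B\in\Sym_n(\oo)$ by
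$$
 A_{ij}=b_\alpha(e_i,e_j),\qquad B_{ij}=b_\alpha(e_i,\theta e_j).
$$
The matrix of $\theta$ in the basis $(e_i)$ is $A^{-1}B$, and~\eqref{normprops} gives
\begin{equation}\label{entries}
 |A_{ij}|\ll\lambda_i\lambda_j,\qquad|B_{ij}|\ll H\lambda_i\lambda_j .
\end{equation}

\begin{lemma}\label{shape}
For every element of $\mathcal T$ the following statements hold.
\begin{enumerate}
\item[(a)] $\lambda_i\lambda_{n+1-i}\asymp1$ for $1\le i\le n$.
\item[(b)] $g_j\gg1$ and $\lambda_{j+1}/\lambda_j\asymp H/g_j$ for $1\le j\le n-1$.
\item[(c)] $0<|\det A|\ll1$, and $\Lambda=\sum\oo e_i$ has bounded index in $\ai$.
\item[(d)] $A^{-1}B$ is non-cyclic modulo some large prime.
\item[(e)] $g_j\ge H^\delta$ for at least one $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The covolume of $\ai$ divided by the volume of the unit ball of $\|\cdot\|$ is
$$
 \asymp|\Nm_{K/\Q}\alpha|^{1/2}\cdot\Nm\ai\cdot|\disc K|^{1/2}=|\disc F|^{n/2}.
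$$
By Minkowski's second theorem, the successive minima $m_1\le\dots\le m_{nd}$ of $\ai$ as a $\Z$-lattice satisfy $\prod m_j\ll1$. Since $V_{i-1}$ has dimension $(i-1)d$ over $\Q$, we have $\lambda_i\le m_{(i-1)d+1}$. Hence $\prod\lambda_i\ll1$. On the other hand, $V_i$ and $V_{n+1-i}$ cannot be orthogonal, since their dimensions add up to $n+1$. So $A_{st}\neq0$ for some $s\le i$ and $t\le n+1-i$, and therefore $\lambda_i\lambda_{n+1-i}\ge1/n$. These two bounds together give (a).

(b) If both $V_j$ and $\theta V_j$ were orthogonal to $V_{n-j}$, we would have $\theta V_j\subset V_{n-j}^\perp=V_j$. This is impossible because $f$ is irreducible. So $A_{st}$ or $B_{st}$ is non-zero for some $s\le j$ and $t\le n-j$, and~\eqref{entries} gives $g_j\gg1$. The second assertion follows from $\lambda_{j+1}\lambda_{n-j}\asymp1$.

(c) By~\eqref{entries} and (a), $|\det A|\ll(\prod\lambda_i)^2\ll1$. The ideal $\ai$ lies between $\Lambda$ and the dual of $\Lambda$, and the index of $\Lambda$ in its dual is $|\Nm_{F/\Q}\det A|$.

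(d) Let $\p$ be a large prime at which $\oo_\p[\theta]$ is not maximal. By Nakayama's lemma, $1,\theta,\dots,\theta^{n-1}$ are linearly dependent in $\OO_K/\p\OO_K$. Since $\ai/\p\ai$ is a module over this ring, the minimal polynomial of $\theta$ on $\ai/\p\ai$ has degree less than $n$. By (c), $\det A$ is a unit at $\p$ and the $e_i$ give a basis of $\ai/\p\ai$. This proves (d).

(e) Suppose that $g_j<H^\delta$ for all $j$. The matrix $Y=\adj(A)B$ has entries in $\oo$ and represents $(\det A)\theta$. By~\eqref{entries} and (a) we have $|\adj(A)_{is}|\ll(\lambda_i\lambda_s)^{-1}$, so
$$
 |Y_{ij}|\ll H\lambda_j/\lambda_i .
$$
If $i\ge j+2$, then (b) gives $|Y_{ij}|\ll g_jg_{j+1}/H\le H^{2\delta-1}$, so $Y_{ij}=0$. It follows that $Y_{j+1,j}\ne0$, for otherwise $V_j$ would be stable under $\theta$. Moreover $|Y_{j+1,j}|\ll g_j\le H^\delta$. The norm of $Y_{j+1,j}$ is thus $O(H^{1/4})$, and no large prime divides it. Modulo any large prime, then, $Y$ has non-zero entries on the subdiagonal and zeros below it. So $e_1$ is a cyclic vector, which contradicts (d).
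\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
For a non-decreasing sequence $\ell=(\ell_1,\dots,\ell_n)$ of integral powers of $2$, let $\mathcal T_\ell$ be the set of elements of $\mathcal T$ with $\ell_i\le\lambda_i<2\ell_i$ for all $i$. By Lemma~\ref{shape}(a) and (b), each $\log\lambda_i$ is $O(\log H)$. So only $O((\log H)^n)$ of the sets $\mathcal T_\ell$ are non-empty. We fix one of them and show that $\#\mathcal T_\ell\ll H^{N-\delta}$. By the same two parts of Lemma~\ref{shape},
\begin{equation}\label{ell}
 \ell_i\ell_{n+1-i}\asymp1,\qquad H\ell_j\ell_{n-j}\gg1,\qquad\ell_{j+1}\ll H\ell_j .
\end{equation}

\emph{Step 1. Passing to pairs of matrices.} Let $\mathcal U$ be the set of upper triangular unipotent matrices $u$ over $\oo$ with $|u_{ij}|\le\ell_j/\ell_i$ for $i<j$. To an element of $\mathcal T_\ell$ and a matrix $u\in\mathcal U$ we attach the pair
$$
 (A',B')=({}^tuAu,\ {}^tuBu).
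$$
These are the matrices obtained from the basis $e_j'=e_j+\sum_{i<j}u_{ij}e_i$ of $\Lambda$, and $\|e_j'\|\ll\ell_j$. So there is a constant $C\ge1$ such that
\begin{equation}\label{box}
 |A'_{ij}|\le C\ell_i\ell_j,\qquad0<|\det A'|\le C,\qquad|B'_{ij}|\le CH\ell_i\ell_j .
\end{equation}
Moreover $A'^{-1}B'=u^{-1}(A^{-1}B)u$ is non-cyclic modulo some large prime.

The fibres of this map from $\mathcal T_\ell\times\mathcal U$ have bounded size. Indeed, $(A',B')$ determines $f$, which is the characteristic polynomial of $A'^{-1}B'$. It also determines the $\oo$-lattice $\Lambda\subset K_f$ up to multiplication by $K_f^\times$, since two bases in which $\theta$ has the same matrix differ by such a multiplication. By Lemma~\ref{shape}(c) this leaves $O(1)$ possibilities for $[\ai]$. If $u$ and $u'$ give the same pair for the same element of $\mathcal T_\ell$, then $u'u^{-1}$ is an isometry of $b_\alpha$ which commutes with $\theta$. It is therefore $\pm1$, and as it is unipotent we get $u=u'$.

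Let $\mathcal A$ be the set of $A'\in\Sym_n(\oo)$ which satisfy~\eqref{box}. For $A'\in\mathcal A$, count the $B'\in\Sym_n(\oo)$ which satisfy~\eqref{box} and for which $A'^{-1}B'$ is non-cyclic modulo some large prime. Let $\beta$ be the largest of these counts. We have shown that
\begin{equation}\label{doublecount}
 \#\mathcal T_\ell\ll\frac{\#\mathcal A}{\#\mathcal U}\,\beta .
\end{equation}

\emph{Step 2. Counting the matrices.} By~\eqref{ell}, $\ell_i\ell_j\ll1$ when $i+j\le n+1$ and $\ell_i\ell_j\gg1$ when $i+j\ge n+1$. Replacing $(i,j)$ by $(n+1-j,n+1-i)$ in the factors with $i+j\ge n+2$, we find
$$
 \#\mathcal A\ll\prod_{i\le j}\max(1,\ell_i\ell_j)^d\asymp\prod_{\substack{i\le j\\ i+j\le n}}(\ell_i\ell_j)^{-d}.
$$
Replacing $j$ by $n+1-j$, we find
$$
 \#\mathcal U\asymp\prod_{i<j}(\ell_j/\ell_i)^d\asymp\prod_{i+j\le n}(\ell_i\ell_j)^{-d},
$$
where the last product is over ordered pairs. Put
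$$
 J=\{(i,j):1\le i\le j,\ i+j\le n-1\}.
$$
The map $(i,j)\mapsto(i,j+1)$ is a bijection from $J$ onto the set of pairs with $i<j$ and $i+j\le n$. Hence
\begin{equation}\label{ratio}
 \frac{\#\mathcal A}{\#\mathcal U}\ll\prod_{\substack{i<j\\ i+j\le n}}(\ell_i\ell_j)^d=\prod_{(i,j)\in J}(\ell_i\ell_{j+1})^d .
\end{equation}

Trivially $\beta\ll\beta_0$, where $\beta_0=\prod_{i\le j}\max(1,H\ell_i\ell_j)^d$. By~\eqref{ell} we have $\prod_{i\le j}\ell_i\ell_j\asymp1$, and $H\ell_i\ell_j\gg1$ whenever $i+j\ge n$. So
$$
 \beta_0\asymp H^N\prod_{(i,j)\in J}\max\Big(1,\frac1{H\ell_i\ell_j}\Big)^d .
$$
Combining this with~\eqref{doublecount} and~\eqref{ratio}, we obtain
\begin{equation}\label{master}
 \#\mathcal T_\ell\ll H^N\,\frac{\beta}{\beta_0}\prod_{(i,j)\in J}\rho_{ij}^{\,d},
 \qquad\text{where }\ \rho_{ij}=\max\Big(\ell_i\ell_{j+1},\ \frac{\ell_{j+1}}{H\ell_j}\Big).
\end{equation}
Here $\beta/\beta_0\ll1$, and $\rho_{ij}\ll1$ for all $(i,j)\in J$ by~\eqref{ell}. It remains to show that one of these factors is $O(H^{-\delta})$.

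\emph{Step 3. The case $4H\ell_1^2\ge H^\delta$.} Here $\ell_n\ll H^{1/2}$ by~\eqref{ell}. So Lemma~\ref{ekedahl} applies to every $A'\in\mathcal A$, with $T=H^\delta/4$ and $T_{ij}=CH\ell_i\ell_j$. It gives $\beta/\beta_0\ll H^{-\delta}$.

\emph{Step 4. The case $4H\ell_1^2<H^\delta$.} Take any element of $\mathcal T_\ell$. It has $H\lambda_1^2<H^\delta$. Let $j$ be the least index with $g_j\ge H^\delta$, which exists by Lemma~\ref{shape}(e). Then $j\le n/2$, because $g_j=g_{n-j}$. Also $n\ge3$, because for $n=2$ we would have $g_1=H\lambda_1^2<H^\delta$. Hence $(1,j)\in J$. By Lemma~\ref{shape}(b),
$$
 \frac{\ell_{j+1}}{H\ell_j}\asymp\frac1{g_j}\le H^{-\delta}.
$$
If $j<n/2$, then $\ell_{j+1}^2\le\ell_{j+1}\ell_{n-j}\asymp1$, and so
$$
 \ell_1\ell_{j+1}\ll\ell_1\le H^{(\delta-1)/2}\le H^{-\delta}.
$$
If $j=n/2$, then $j\ge2$ and $g_1<H^\delta$, and so
$$
 \ell_1\ell_{j+1}\asymp\ell_1/\ell_j\le\ell_1/\ell_2\asymp g_1/H\le H^{-\delta}.
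$$
In both cases $\rho_{1j}\ll H^{-\delta}$.

By~\eqref{master} we always have $\#\mathcal T_\ell\ll H^{N-\delta}$, and the proposition follows.
\end{proof}

\subsection{Proof of Theorem~\ref{sieve}}

The constant $c$ is positive by Lemma~\ref{density}. Let $\mathcal N(H)$ be the number to be estimated. Fix $M$ larger than the residue characteristic of every prime in $S$. Let $\mathcal N_M(H)$ be the number of $X\in W\cap H\Omega$ which lie in $U_\p$ for all $\p$ of residue characteristic at most $M$. These are finitely many congruence conditions, so
\begin{equation}\label{truncated}
 \mathcal N_M(H)=(c_M+o(1))H^N,\qquad c_M=\vol(\Omega)\prod_{p\le M}\prod_{\p\mid p}\mu_\p(U_\p).
\end{equation}
Clearly $\mathcal N(H)\le\mathcal N_M(H)$. An operator $X$ which is counted by $\mathcal N_M(H)$ but not by $\mathcal N(H)$ is of at least one of the following four types.

\begin{enumerate}
\item \emph{$X\notin U_\p$ for some $\p$ above a prime $p$ with $M<p\le H^{1/2}$.} By Lemma~\ref{density}, for a given $p$ these $X$ lie in a proportion $O(p^{-2})$ of the residue classes modulo $p^2W$. As $p^2\le H$, each class has $O((H/p^2)^N)$ points in $H\Omega$. Summing over $p$ gives $O(H^N/M)$ operators.

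\item \emph{$f_X$ is reducible over $F$.} The characteristic polynomial of the generic self-adjoint operator is irreducible, since it is monic and by Lemma~\ref{unramified} it has an irreducible specialization over some $F_\p$. So these $X$ lie in a thin set. By the quantitative form of Hilbert's irreducibility theorem \cite[\S9.2 and \S13.1]{serre}, the integral points of a thin set have density zero. This gives $o(H^N)$ operators.

\item \emph{$X$ is non-cyclic modulo some large prime.} Fix an $F$-basis $v_1,\dots,v_n$ of $V$ contained in $L$. It gives a basis of $L_\p$ for every large $\p$. The matrix of $X$ in this basis is $A^{-1}B$, where $A=(b(v_i,v_j))$ is fixed and $B=(b(v_i,Xv_j))\in\Sym_n(\oo)$ has entries of size $O(H)$. Lemma~\ref{ekedahl} with $T=H^{1/2}$ gives $O(H^{N-1/2})$ operators.

\item \emph{$X$ is of none of the previous types.} Then $X\in U_\p$ for every prime $\p$ which is not large, and $X\notin U_\p$ for some large $\p$. Hence $f_X\in\mathcal F(H)$. If $\p\notin S$ and $X\in U_\p$, then $L_\p$ is free of rank one over the maximal order $\oo_\p[X]$, so $X$ is cyclic modulo $\p$. Thus $X$ is good at every $\p\in S$ and cyclic modulo every $\p\notin S$. By Propositions~\ref{fibre} and~\ref{key}, the number of such $X$ is
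$$
 \ll H^\epsilon\sum_{f\in\mathcal F(H)}\#\Cl(K_f)[2]\ll H^{N-\delta+2\epsilon}.
$$
\end{enumerate}

Taking $\epsilon<\delta/2$ and using~\eqref{truncated}, we conclude that
$$
 \limsup_{H\to\infty}\big|H^{-N}\mathcal N(H)-c_M\big|\ll\frac1M ,
$$
with an implied constant independent of $M$. Since $c_M\to c$ as $M\to\infty$, this proves Theorem~\ref{sieve}. \qed

\begin{thebibliography}{99}

\bibitem{bayer1}
E.~Bayer-Fluckiger, \emph{Lattices and number fields}, in: Algebraic geometry: Hirzebruch 70, Contemp. Math. \textbf{241}, Amer. Math. Soc., 1999, 69--84.

\bibitem{bayer2}
E.~Bayer-Fluckiger, \emph{Ideal lattices}, in: A panorama of number theory or the view from Baker's garden, Cambridge Univ. Press, 2002, 168--184.

\bibitem{bayermartinet}
E.~Bayer-Fluckiger and J.~Martinet, \emph{Formes quadratiques li\'ees aux alg\`ebres semi-simples}, J. Reine Angew. Math. \textbf{451} (1994), 51--69.

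\bibitem{bov}
E.~Bayer-Fluckiger, F.~Oggier and E.~Viterbo, \emph{New algebraic constructions of rotated $\Z^n$-lattice constellations for the Rayleigh fading channel}, IEEE Trans. Inform. Theory \textbf{50} (2004), 702--714.

\bibitem{bhargava}
M.~Bhargava, \emph{The geometric sieve and the density of squarefree values of invariant polynomials}, arXiv:1402.0031.

\bibitem{bg}
M.~Bhargava and B.~H. Gross, \emph{The average size of the $2$-Selmer group of Jacobians of hyperelliptic curves having a rational Weierstrass point}, in: Automorphic representations and $L$-functions, Tata Inst. Fund. Res., 2013, 23--91.

\bibitem{bhs}
M.~Bhargava, J.~Hanke and A.~Shankar, \emph{The mean number of $2$-torsion elements in the class groups of $n$-monogenized cubic fields}, arXiv:2010.15744.

\bibitem{bsw}
M.~Bhargava, A.~Shankar and X.~Wang, \emph{Squarefree values of polynomial discriminants I}, Invent. Math. \textbf{228} (2022), 1037--1073.

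\bibitem{craig}
M.~Craig, \emph{A cyclotomic construction for Leech's lattice}, Mathematika \textbf{25} (1978), 236--241.

\bibitem{ekedahl}
T.~Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Paul. \textbf{40} (1991), 53--59.

\bibitem{hecke}
E.~Hecke, \emph{Lectures on the theory of algebraic numbers}, Graduate Texts in Math. \textbf{77}, Springer, 1981.

\bibitem{hsv}
W.~Ho, A.~Shankar and I.~Varma, \emph{Odd degree number fields with odd class number}, Duke Math. J. \textbf{167} (2018), 995--1047.

\bibitem{krus}
M.~Kr\"uskemper, \emph{Algebraic construction of bilinear forms over $\Z$}, Publ. Math. Besan\c{c}on, Th\'eorie des nombres, 1996/97--1997/98.

\bibitem{omeara}
O.~T. O'Meara, \emph{Introduction to quadratic forms}, Grundlehren Math. Wiss. \textbf{117}, Springer, 1963.

\bibitem{poonen}
B.~Poonen, \emph{Squarefree values of multivariable polynomials}, Duke Math. J. \textbf{118} (2003), 353--373.

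\bibitem{scharlau}
W.~Scharlau, \emph{On trace forms of algebraic number fields}, Math. Z. \textbf{196} (1987), 125--127.

\bibitem{serre}
J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, Aspects of Mathematics \textbf{E15}, Vieweg, 1989.

\bibitem{siad}
A.~Siad, \emph{Monogenicity and $2$-torsion in the class group of number fields of odd degree}, arXiv:2011.08834.

\bibitem{taussky}
O.~Taussky, \emph{On the similarity transformation between an integral matrix with irreducible characteristic polynomial and its transpose}, Math. Ann. \textbf{166} (1966), 60--63.

\bibitem{waterhouse}
W.~C. Waterhouse, \emph{Scaled trace forms over number fields}, Arch. Math. (Basel) \textbf{47} (1986), 229--231.

\bibitem{wood}
M.~M. Wood, \emph{Parametrization of ideal classes in rings associated to binary forms}, J. Reine Angew. Math. \textbf{689} (2014), 169--199.

\end{thebibliography}

\end{document}
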